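\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\dive}{\operatorname{div}}


\title[Rotating horizontal convection]
{On the heat transport in rotating horizontal convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that zonally symmetric horizontal convection under a free lid has a Nusselt number of exact order $1+\Ra\,E^2$ in the regime dominated by rotation, under conditions on the Prandtl number that enter only in the lower bound. The upper bound holds for every Prandtl number. The lower bound holds for all three-dimensional solutions when $\Pra\geq \Ra\,E^2$, and for steady symmetric flows at any fixed Prandtl number in a polynomial range of Rayleigh numbers.
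\end{abstract}

\maketitle

\section{Introduction}

We study a layer of fluid which rotates about the vertical axis and rests on an unevenly heated plate. In dimensionless variables the layer is $\mathcal D=\TT^2\times]0,1[$, where $\TT=\RR/\ZZ$. The velocity $U=(u,v,w)$ and the temperature $T$ obey the Boussinesq system
$$
(\textnormal{HC})\left\lbrace
\begin{array}{l}
\Pra^{-1}\big(\partial_tU+U\cdot\nabla U\big)+E^{-1}e_3\times U+\nabla p=\Delta U+\Ra\,T e_3,\\[2pt]
\partial_tT+U\cdot\nabla T=\Delta T,\\[2pt]
\dive U=0.
\end{array}
\right.
$$
Here $\Ra\geq1$, $E\in]0,1]$ and $\Pra\in]0,\infty]$ are the Rayleigh, Ekman and Prandtl numbers. On the plate $\{z=0\}$ we impose
$$
U=0,\qquad T=\Theta(x),
$$
where $\Theta:\TT\to[0,1]$ is a fixed smooth function which is not constant. The lid $\{z=1\}$ is insulated, $\partial_zT=0$, and it is either
$$
\hbox{\emph{free}:}\quad w=\partial_zu=\partial_zv=0,\qquad\hbox{or \emph{rigid}:}\quad U=0.
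$$
A solution is called \emph{symmetric} if it does not depend on the zonal variable $y$. This system is a basic model for the overturning of an ocean whose surface is heated at some latitudes and cooled at others, see \cite{HG}. The strength of the circulation is measured by the Nusselt number. Following \cite{RCLY}, up to a constant normalizing factor, we denote by $\Nu$ any limit point as $t\to\infty$ of
$$
\frac1t\int_0^t\|\nabla T(\tau)\|_{L^2(\mathcal D)}^2\,d\tau .
$$
The problem is to find how $\Nu$ depends on $\Ra$ and $E$.

Without rotation, Rossby \cite{Ros} predicted $\Nu\approx\Ra^{1/5}$. The boundary layer analyses of Stern \cite{St} and of Hignett, Ibbetson and Killworth \cite{HIK} indicate that rotation takes control once the Ekman layer is thinner than Rossby's thermal layer, that is, when
\begin{equation}\label{regime}
\Ra\,E^{5/2}\leq1 .
\end{equation}
For symmetric flows driven by Ekman pumping they lead to $\Nu\approx\Ra^{1/2}E^{3/4}$. Baroclinic eddies and side walls modify this picture, see \cite{BWL,PW}. On the rigorous side, Paparella and Young \cite{PY} bounded the viscous dissipation, and Siggers, Kerswell and Balmforth \cite{SKB} proved that $\Nu\leq C\,\Ra^{1/3}$. Other proofs and better constants are given in \cite{WY,RBLY}. These results rest on energy identities from which the Coriolis force drops out, so they cannot detect rotation. We know of no earlier rigorous bound that captures the dependence on $E$.

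Our purpose is to determine the order of $\Nu$ in the regime \eqref{regime} under a free lid. Such a lid exerts no zonal stress, and Ekman pumping is then absent at leading order. The thermal wind relation $\partial_zv\approx\Ra\,E\,\partial_xT$ and the zonal balance $u\approx E\,\partial_z^2v$ suggest an overturning of strength $\Ra\,E^2$. The first theorem shows that this is the correct law. The notion of solution is specified in Section 2.

\begin{Theo}\label{Thm1}
Assume that the lid is free and that \eqref{regime} holds. Let $(U,T)$ be a symmetric solution of $(\textnormal{HC})$, and suppose that one of the following conditions is satisfied:
\begin{enumerate}
\item[(i)] $\Ra\,E^2\leq\Pra$;
\item[(ii)] the solution is steady and $\Ra\,E^2\leq\Pra^{3/8}\Ra^{1/32}$.
\end{enumerate}
Then
$$
c\,\big(1+\Ra\,E^2\big)\leq\Nu\leq C\,\big(1+\Pra^{-2}\big)\big(1+\Ra\,E^2\big),
$$
where $c,C>0$ depend only on $\Theta$. In case \textnormal{(i)} the lower bound holds for every solution, symmetric or not.
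\end{Theo}

Thus for $\Pra\geq\max\{1,\Ra\,E^2\}$ the least heat transport among all three-dimensional solutions has order $1+\Ra\,E^2$ in the whole regime \eqref{regime}. For a fixed Prandtl number, condition (ii) reads $\Ra\leq\Pra^{12/31}E^{-64/31}$, a range in which $\Nu$ grows up to a positive power of $1/E$.

The lower bound has two ingredients. The first is that a thick thermal layer forces a thermal wind whose dissipation exceeds the available energy. The second is needed in case (ii), where Reynolds stresses could take the place of the thermal wind. We show that a steady eddy strong enough to matter is almost isothermal, so that it can be cut out of the test function. The upper bound follows from our second theorem, which requires no relation between the parameters.

\begin{Theo}\label{Thm2}
Let $(U,T)$ be a symmetric solution of $(\textnormal{HC})$. If the lid is free, then
$$
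\Nu\leq C\Big(1+\big(1+\Pra^{-2}\big)\Ra\,E^2\Big).
$$
If the lid is rigid, then
$$
\Nu\leq C\Big(1+\big(1+\Pra^{-2}\big)\Ra\,E^2+\Ra^{1/2}E^{3/4}+\Pra^{-1/3}\Ra^{2/3}E\Big).
$$
The constant $C$ depends only on $\Theta$.
\end{Theo}

At fixed $\Pra$ the first estimate is better than $\Ra^{1/3}$ as soon as $E\ll\Ra^{-1/3}$. Under \eqref{regime} and for $\Pra\geq\max\{1,\Ra^{1/2}E^{3/4}\}$, the second one reduces to $\Nu\leq C(1+\Ra^{1/2}E^{3/4})$. This establishes the prediction of \cite{HIK,St} as an upper bound. The proof is a variant of the background method \cite{DC} in which the background moves with the fluid. We compare $T$ with $\Theta(X)$, where $X=x+Ev/\Pra$ is the absolute momentum coordinate familiar from frontogenesis \cite{HB}. Since $X$ is transported up to diffusion, no advection term remains.

Three questions are left open. Our upper bounds use the symmetry in an essential way and say nothing about flows with baroclinic eddies, which are expected to carry more heat. For a rigid lid our lower bounds remain of order $\Ra\,E^2$ and do not match Theorem \ref{Thm2}. Finally, the exponent $1/32$ comes from the method and is not expected to be optimal.

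Section 2 contains the definitions and two elementary lemmas. In Section 3 we estimate the temperature gradient inside steady eddies. Theorem \ref{Thm2} is proved in Section 4 and Theorem \ref{Thm1} in Section 5.

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants that depend only on $\Theta$. We write $\|\cdot\|$ for the norm of $L^2(\mathcal D)$, and integrals without a specified domain are taken over $\mathcal D$. Symmetric functions are identified with functions on the cylinder $\mathcal C=\TT\times]0,1[$. We set $\Pra^{-1}=0$ when $\Pra=\infty$. If $f\in H^1(\mathcal D)$ vanishes on the plate, then
\begin{equation}\label{poincare}
\|f\|_{L^2(\{z<h\})}\leq h\,\|\partial_zf\|,\qquad 0<h\leq1 .
\end{equation}
The analogous inequality holds near the lid.

By a \emph{solution} we mean a global Leray--Hopf solution with $0\leq T\leq1$. In other words,
$$
U\in L^\infty_{\textnormal{loc}}(\RR_+;L^2)\cap L^2_{\textnormal{loc}}(\RR_+;H^1),\qquad T\in L^2_{\textnormal{loc}}(\RR_+;H^1),
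$$
the equations and the boundary conditions hold in the usual weak sense, and
\begin{equation}\label{energy}
\frac{\|U(t)\|^2}{2\Pra}+\int_0^t\|\nabla U\|^2d\tau\leq\frac{\|U^0\|^2}{2\Pra}+\Ra\int_0^t\!\!\int wT\,d\tau .
\end{equation}
We recall some classical facts, see \cite{Tem} for the methods. Solutions exist for all finite energy data with $0\leq T^0\leq1$, this range of temperatures being preserved by the maximum principle. Symmetric data generate a symmetric solution. By the two-dimensional theory, symmetric solutions are smooth up to the boundary for $t>0$. Smooth steady symmetric solutions exist for all values of the parameters. This follows from the Leray--Schauder theorem, with the maximum principle and Lemma \ref{lem:energy} as a priori estimates.

We fix a sequence $t_n\to\infty$ along which the time averages of $\|\nabla T\|^2$ converge to $\Nu$. For $F\geq0$ we put
$$
\langle F\rangle=\limsup_{n\to\infty}\frac1{t_n}\int_0^{t_n}F(\tau)\,d\tau .
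$$
This average is subadditive and satisfies $\langle F\rangle\leq\langle F^2\rangle^{1/2}$.

The following bound is due to Paparella and Young \cite{PY}.

\begin{lem}\label{lem:energy}
Every solution satisfies
$$
\big\langle\|\nabla U\|^2\big\rangle\leq\Ra\qquad\hbox{and}\qquad \Pra^{-1}\|U(t)\|^2=O(t)\quad\hbox{as }t\to\infty .
$$
\end{lem}

\begin{proof}
The function $z$ vanishes on the plate, so it may be used to test the temperature equation. This gives
$$
\int_0^t\!\!\int wT\,d\tau=\int z\big(T(t)-T^0\big)+\int_0^t\!\!\int\partial_zT\,d\tau\leq1+t,
$$
because $0\leq T\leq1$. Both assertions now follow from \eqref{energy}.
\end{proof}

Let us fix a nonnegative function $\eta\in C_c^\infty(]0,1[)$ with integral one. For $0<h\leq1$ we define
$$
\Phi_h(x,z)=\Theta'(x)\,\eta(z/h),\qquad\kappa=\int_\TT\Theta'(x)^2dx>0 .
$$
This function is supported in $\{0<z<h\}$, and for $j=0,1,2$ we have
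\begin{equation}\label{Phi}
\|\nabla^j\Phi_h\|_{L^\infty}\leq Ch^{-j},\qquad\|\nabla^j\Phi_h\|\leq Ch^{\frac12-j}.
\end{equation}
The next lemma says that the horizontal gradient imposed by the plate persists up to a height of order $\|\nabla T\|^{-2}$.

\begin{lem}\label{lem:layer}
There exists $c_0\in]0,1]$, depending only on $\Theta$, with the following property. If $T\in H^1(\mathcal D)$ is equal to $\Theta$ on the plate, then $\|\nabla T\|^2\geq c_0$ and
\begin{equation}\label{layer}
\int\Phi_h\,\partial_xT\geq\kappa h-\frac\kappa2\,c_0^{-1/2}h^{3/2}\|\nabla T\|,\qquad 0<h\leq1 .
\end{equation}
\end{lem}

\begin{proof}
An integration by parts in $x$ and \eqref{poincare} yield
$$
\int\Phi_h\,\partial_xT=\kappa h-\int\Theta''(x)\,\eta(z/h)\,(T-\Theta)\geq\kappa h-Ch^{3/2}\|\partial_zT\| .
$$
Taking $h=1$ and estimating the left-hand side by \eqref{Phi}, we also get $\kappa\leq C\|\nabla T\|$. Any sufficiently small $c_0$ is therefore suitable.
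\end{proof}

In particular $\Nu\geq c_0$ for every solution.

\section{Flux expulsion estimate}

It is a classical principle that a diffusing scalar becomes homogeneous inside the closed streamlines of a fast steady flow, see \cite{Bat,We,RY}. We need a quantitative version which makes no assumption on the shape of the streamlines.

Throughout this section $b=(u,w)$ is a smooth divergence free vector field on $\overline{\mathcal C}$ which vanishes on the plate and is tangent to the lid. We assume that
$$
\|\nabla b\|\leq A\qquad\hbox{for some }A\geq1 .
$$
The stream function $\psi(x,z)=\int_0^zu(x,z')\,dz'$ satisfies $b=(\partial_z\psi,-\partial_x\psi)$. It vanishes on the plate and is equal to a constant $m$ on the lid.

\begin{prop}\label{pr:expulsion}
Let $T$ be a smooth solution of
$$
b\cdot\nabla T=\Delta T,\qquad T_{|z=0}=\Theta,\qquad\partial_zT_{|z=1}=0 .
$$
Then for every $K>0$
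\begin{equation}\label{slow}
\int_{\{|\psi|\leq K\}}|b|^2\leq CKA
\end{equation}
and
\begin{equation}\label{fast}
\int_{\{|\psi|\geq K\}}|\nabla T|^2\leq C\,A\,K^{-3/2}\,\|\nabla T\|^2 .
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: the slow region.}

Let $B(s)=\max\{-K,\min\{s,K\}\}$. Since $B(\psi)$ vanishes on the plate,
$$
\int_{\{|\psi|\leq K\}}|\nabla\psi|^2=\int\nabla B(\psi)\cdot\nabla\psi
=-\int B(\psi)\,\Delta\psi+B(m)\int_\TT u(x,1)\,dx .
$$
The last integral equals $\int\partial_zu$. Hence the right-hand side is at most $CKA$, which is \eqref{slow}.

\medskip
{\it Step 2: an $L^1$ bound for the advection term.}

Put $n=\|\nabla T\|$, so that $n^2\geq c_0$ by Lemma \ref{lem:layer}. We claim that
\begin{equation}\label{L1}
\|b\cdot\nabla T\|_{L^1}=\|\Delta T\|_{L^1}\leq CA^{1/2}n .
\end{equation}
The functions $G_1=\partial_xT-\Theta'$ and $G_2=\partial_zT$ satisfy $b\cdot\nabla G_j-\Delta G_j=F_j$, with
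$$
F_1=-\partial_xb\cdot\nabla T-u\,\Theta''+\Theta''',\qquad F_2=-\partial_zb\cdot\nabla T .
$$
By \eqref{poincare} and the lower bounds on $A$ and $n$, we have $\|F_j\|_{L^1}\leq CAn$. On the plate $b=0$, and thus $\Delta T=0$ there. The boundary conditions are consequently
$$
{G_1}_{|z=0}=0,\quad{\partial_zG_1}_{|z=1}=0,\qquad{\partial_zG_2}_{|z=0}=-\Theta'',\quad{G_2}_{|z=1}=0 .
$$
As in the theory of elliptic equations with $L^1$ data \cite{BG}, we multiply the equation of $G_j$ by the bounded function $G_j/(n+|G_j|)$. The transport term integrates to zero, because $b$ is divergence free and tangent to the boundary. The only boundary term is the one for $G_2$ on the plate, and it is at most $\|\Theta''\|_{L^1(\TT)}$. Therefore
$$
\int\frac{n\,|\nabla G_j|^2}{(n+|G_j|)^2}\leq\|F_j\|_{L^1}+\|\Theta''\|_{L^1(\TT)}\leq CAn .
$$
The Cauchy--Schwarz inequality now gives
$$
\|\nabla G_j\|_{L^1}\leq CA^{1/2}\,\big\|\,n+|G_j|\,\big\|\leq CA^{1/2}n .
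$$
Since $\Delta T=\partial_xG_1+\partial_zG_2+\Theta''$, the claim follows.

\medskip
{\it Step 3: the heat budget of an eddy.}

By Sard's theorem, almost every $s\in]K/2,K[$ is such that $s\neq|m|$ and $\pm s$ are regular values of $\psi$. For such an $s$, the set $\Sigma_s=\{|\psi|=s\}$ is a finite union of disjoint smooth simple closed curves contained in the open cylinder. We denote by $\partial_\ell$ the derivative with respect to arc length and set
$$
P(s)=\int_{\Sigma_s}|\partial_\ell T|\,d\ell,\qquad Q(s)=\int_{\Sigma_s}|\nabla T|\,d\ell .
$$

Each component $\gamma$ of $\Sigma_s$ either bounds a disc or separates the plate from the lid. In both cases there is a domain whose boundary is $\gamma$, or $\gamma$ together with the lid. The field $b$ is tangent to this boundary, and $\partial_zT=0$ on the lid. Integrating $\Delta T=\dive(Tb)$ over this domain, we find
\begin{equation}\label{noflux}
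\int_\gamma\partial_\nu T\,d\ell=0
\end{equation}
for either choice of the unit normal $\nu$.

The boundary of $\{|\psi|>s\}$ consists of $\Sigma_s$ and possibly of the lid. We integrate the identity $T\Delta T=\frac12\dive(T^2b)$ over this set and let $\nu$ be the outer normal. Choose a point $a_\gamma$ on each component $\gamma$. In view of \eqref{noflux},
$$
\int_{\{|\psi|>s\}}|\nabla T|^2=\sum_\gamma\int_\gamma\big(T-T(a_\gamma)\big)\partial_\nu T\,d\ell\leq P(s)\,Q(s),
$$
since $|T-T(a_\gamma)|\leq P(s)$ on $\gamma$.

\medskip
{\it Step 4: averaging over the streamlines.}

On $\Sigma_s$ we have $|\nabla\psi|\,|\partial_\ell T|=|b\cdot\nabla T|$. The coarea formula, combined with \eqref{L1} and \eqref{slow}, gives
$$
\int_{K/2}^KP(s)\,ds\leq CA^{1/2}n,\qquad
\int_{K/2}^KQ(s)\,ds\leq\int_{\{|\psi|\leq K\}}|b|\,|\nabla T|\leq C(KA)^{1/2}n .
$$
Let $I$ be the left-hand side of \eqref{fast}. By Step 3, $I\leq P(s)Q(s)$ for almost every $s\in]K/2,K[$. Consequently
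$$
\frac{K^2}4\,I\leq\Big(\int_{K/2}^K\sqrt{P(s)Q(s)}\,ds\Big)^2\leq CA\,K^{1/2}n^2 ,
$$
and \eqref{fast} is proved.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}

Write $D_t=\partial_t+U\cdot\nabla$ and $\varepsilon=E/\Pra$. For a symmetric solution the pressure does not enter the zonal momentum equation, which becomes
\begin{equation}\label{zonal}
\varepsilon D_tv+u=E\Delta v .
\end{equation}
If the lid is free we set $\chi\equiv1$. If it is rigid we set
$$
\chi(z)=\min\big\{1,(1-z)/\delta\big\},
$$
where $\delta\in]0,1]$ will be chosen later. In both cases $\chi\,\partial_zv=0$ on the lid. We introduce
$$
X=x+\varepsilon\chi(z)\,v,\qquad\vartheta=T-\Theta(X).
$$
The function $\vartheta$ is periodic in $x$ and satisfies $|\vartheta|\leq1$. It vanishes on the plate, because $v=0$ there. From \eqref{zonal} we obtain
$$
D_tX=E\chi\Delta v+R,\qquad R=(1-\chi)\,u+\varepsilon\chi'\,vw ,
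$$
and hence
$$
D_t\vartheta=\Delta T-\Theta'(X)\big(E\chi\Delta v+R\big).
$$
We multiply this equation by $\vartheta$ and integrate by parts. There is no boundary term, since $\vartheta=0$ on the plate and $\partial_zT=\chi\,\partial_zv=0$ on the lid. Thus for $t>0$
$$
\frac12\frac d{dt}\|\vartheta\|^2=-\int\nabla\vartheta\cdot\nabla T
+E\int\nabla\big(\chi\,\vartheta\,\Theta'(X)\big)\cdot\nabla v-\int\vartheta\,\Theta'(X)\,R .
$$
Now $\nabla\vartheta=\nabla T-\Theta'(X)\nabla X$, and the bound $|\vartheta|\leq1$ implies
$$
\big|\nabla\big(\chi\,\vartheta\,\Theta'(X)\big)\big|\leq C\big(|\nabla T|+|\nabla X|+|\chi'|\big).
$$
Young's inequality then leads to
\begin{equation}\label{upper}
\frac d{dt}\|\vartheta\|^2+\|\nabla T\|^2\leq C\Big(\|\nabla X\|^2+E^2\|\nabla v\|^2+E\,\|\chi'\|\,\|\nabla v\|+\|R\|_{L^1}\Big).
\end{equation}
The first term on the left has zero time average, as $\vartheta$ is bounded.

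Suppose that the lid is free. Then $\chi'=0$, $R=0$ and $\|\nabla X\|\leq1+\varepsilon\|\nabla v\|$. Averaging \eqref{upper} in time and using Lemma \ref{lem:energy}, we get
$$
\Nu\leq C\big(1+(\varepsilon^2+E^2)\,\Ra\big),
$$
which is the first estimate of the theorem.

Suppose now that the lid is rigid. The functions $\chi'$ and $1-\chi$ are supported in $\{z\geq1-\delta\}$, where we may apply \eqref{poincare} to $U$. This yields
$$
\|\chi'\|=\delta^{-1/2},\qquad\|\nabla X\|\leq1+2\varepsilon\|\nabla v\|,\qquad
\|R\|_{L^1}\leq\delta^{3/2}\|\nabla U\|+\varepsilon\delta\,\|\nabla U\|^2 .
$$
By \eqref{upper} and Lemma \ref{lem:energy},
$$
\Nu\leq C\Big(1+(\varepsilon^2+E^2)\,\Ra+\Ra^{1/2}\big(E\delta^{-1/2}+\delta^{3/2}\big)+\varepsilon\delta\,\Ra\Big).
$$
We take $\delta=\min\big\{E^{1/2},(\Pra^2/\Ra)^{1/3}\big\}$. With this choice each of the last three terms is bounded by $\Ra^{1/2}E^{3/4}+\Pra^{-1/3}\Ra^{2/3}E$, and the second estimate follows.
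\hfill$\square$

\section{Proof of Theorem \ref{Thm1}}

We first bound $\Nu$ from below for arbitrary solutions, and then improve the dependence on $\Pra$ for steady symmetric flows. Both results are valid for either kind of lid. We may assume that $\Nu<\infty$. Throughout the section we set
\begin{equation}\label{h}
h=\frac{c_0}{\Nu}\in]0,1],\qquad\Phi=\Phi_h,\qquad A=\Ra^{1/2},
\end{equation}
where $c_0$ is the constant of Lemma \ref{lem:layer}.

\subsection{Arbitrary solutions}

\begin{prop}\label{pr:general}
Every solution of $(\textnormal{HC})$ satisfies
$$
\Nu\geq c\,\min\big\{\Ra\,E^2,\ \Ra^{1/5},\ \Pra\big\}.
$$
\end{prop}

\begin{proof}
The vector field $V=(\partial_z\Phi,0,-\partial_x\Phi)$ is smooth and divergence free, and it vanishes near the boundary. Moreover
$$
\int Te_3\cdot V=\int\Phi\,\partial_xT,\qquad\int(e_3\times U)\cdot V=\int\Phi\,\partial_zv .
$$
Testing the momentum equation with $V$, we obtain in the sense of distributions in time
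$$
\Ra\int\Phi\,\partial_xT=\frac1{\Pra}\frac d{dt}\int U\cdot V-\frac1{\Pra}\int U\otimes U:\nabla V
+\frac1E\int\Phi\,\partial_zv+\int\nabla U:\nabla V .
$$
By \eqref{Phi} and \eqref{poincare}, the sum of the last three terms is at most
$$
C\Big(\Pra^{-1}\|\nabla U\|^2+E^{-1}h^{1/2}\|\nabla U\|+h^{-3/2}\|\nabla U\|\Big).
$$
We average over $[0,t_n]$ and let $n\to\infty$. The contribution of the time derivative tends to zero by Lemma \ref{lem:energy}. By \eqref{layer} and \eqref{h}, the lower limit of the averages of $\int\Phi\,\partial_xT$ is at least $\kappa h/2$. Using Lemma \ref{lem:energy} again and dividing by $\Ra\,h$, we arrive at
$$
\frac\kappa2\leq C\Big(\frac1{\Pra\,h}+\frac1{(\Ra\,E^2h)^{1/2}}+\frac1{\Ra^{1/2}h^{5/2}}\Big).
$$
One of the three terms in the parentheses is bounded below by a constant. Since $\Nu=c_0/h$, this proves the proposition.
\end{proof}

\subsection{Steady flows}

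\begin{prop}\label{pr:steady}
Every steady symmetric solution of $(\textnormal{HC})$ satisfies
$$
\Nu\geq c\,\min\big\{\Ra\,E^2,\ \Ra^{1/5},\ \Pra^{3/8}\Ra^{1/32}\big\}.
$$
\end{prop}

\begin{proof}
Here $\Nu=\|\nabla T\|^2$, and $\|\nabla U\|\leq A$ by Lemma \ref{lem:energy}. Hence Proposition \ref{pr:expulsion} applies to $b=(u,w)$. If $Ah^{5/2}\leq1$, then $\Nu\geq c_0\Ra^{1/5}$ and there is nothing to prove. We therefore assume that
$$
\lambda:=Ah^{5/2}\geq1 .
$$
The zonal vorticity $\omega=\partial_zu-\partial_xw=\Delta\psi$ satisfies $\|\omega\|\leq\sqrt2\,A$ and
\begin{equation}\label{vorticity}
\Ra\,\partial_xT=\Delta\omega+E^{-1}\partial_zv-\Pra^{-1}\,b\cdot\nabla\omega .
\end{equation}

\medskip
{\it Step 1: removing the eddies.}

Fix a smooth function $\beta:\RR\to[0,1]$ which is equal to one on $[-1,1]$ and is supported in $[-2,2]$. For a constant $M\geq1$ to be chosen, set
$$
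K=M\,\big(Ah^{-2}\big)^{2/3},\qquad\widetilde\Phi=\Phi\,\beta(\psi/K).
$$
The difference $\Phi-\widetilde\Phi$ is supported in $\{|\psi|\geq K\}$. By \eqref{Phi}, \eqref{fast} and the inequality $\Nu\leq1/h$,
$$
\Big|\int(\Phi-\widetilde\Phi)\,\partial_xT\Big|\leq Ch^{1/2}\big(AK^{-3/2}h^{-1}\big)^{1/2}=CM^{-3/4}h .
$$
On the other hand, \eqref{layer} and \eqref{h} give $\int\Phi\,\partial_xT\geq\kappa h/2$. We fix $M$, depending only on $\Theta$, so large that
\begin{equation}\label{torque}
\int\widetilde\Phi\,\partial_xT\geq\frac{\kappa h}4 .
\end{equation}
We now multiply \eqref{vorticity} by $\widetilde\Phi$, which is smooth and vanishes near the boundary. The point of the truncation is that $b\cdot\nabla\psi=0$, so that the transport operator does not act on the factor $\beta(\psi/K)$. Integrating by parts and using \eqref{torque}, we obtain
\begin{equation}\label{balance}
\begin{aligned}
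\frac\kappa4A^2h&\leq\int\omega\,\Delta\widetilde\Phi+\frac1E\int\widetilde\Phi\,\partial_zv
+\frac1{\Pra}\int\omega\,\beta(\psi/K)\,b\cdot\nabla\Phi\\
&=:\textnormal{I}+\textnormal{II}+\textnormal{III}.
\end{aligned}
\end{equation}

\medskip
{\it Step 2: the viscous term.}

With $\beta$ and its derivatives evaluated at $\psi/K$, we have
$$
\Delta\widetilde\Phi=\beta\,\Delta\Phi+\frac{\beta'}K\big(2\nabla\psi\cdot\nabla\Phi+\Phi\,\omega\big)+\frac{\beta''}{K^2}\,\Phi\,|\nabla\psi|^2 .
$$
The Sobolev and Poincar\'e inequalities on $\mathcal C$ give $\|\nabla\psi\|_{L^4}=\|b\|_{L^4}\leq CA$. Together with \eqref{Phi}, this implies
$$
\|\Delta\widetilde\Phi\|\leq C\Big(h^{-3/2}+\frac A{hK}+\frac{A^2}{K^2}\Big).
$$
Since $K\geq A^{2/3}h^{-4/3}$, $h\leq1$ and $\lambda\geq1$, it follows that
$$
\frac{|\textnormal{I}|}{A^2h}\leq C\Big(\frac1{Ah^{5/2}}+\frac1{(Ah)^{2/3}}+\frac{h^{5/3}}{A^{1/3}}\Big)\leq C\lambda^{-1/3}.
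$$

\medskip
{\it Step 3: the Coriolis and inertial terms.}

As $|\widetilde\Phi|\leq|\Phi|$, the bound \eqref{Phi} yields
$$
\frac{|\textnormal{II}|}{A^2h}\leq\frac{C\,h^{1/2}A}{E\,A^2h}=\frac C{(\Ra\,E^2h)^{1/2}}\cdot
$$
The integrand of $\textnormal{III}$ is supported in $\{|\psi|\leq2K\}$. By \eqref{Phi} and \eqref{slow},
$$
\frac{|\textnormal{III}|}{A^2h}\leq\frac{C\,A\,h^{-1}(KA)^{1/2}}{\Pra\,A^2h}\leq\frac C{\Pra\,A^{1/6}h^{8/3}}\cdot
$$
Inserting the three estimates into \eqref{balance}, we find
$$
c\leq\frac1{(Ah^{5/2})^{1/3}}+\frac1{(\Ra\,E^2h)^{1/2}}+\frac1{\Pra\,A^{1/6}h^{8/3}}\cdot
$$
One of the terms on the right is at least $c/3$. According to which one it is, $1/h$ is bounded below by a constant multiple of $\Ra^{1/5}$, of $\Ra\,E^2$, or of $\Pra^{3/8}\Ra^{1/32}$. This proves the proposition, since $\Nu=c_0/h$.
\end{proof}

\subsection{Conclusion}

Condition \eqref{regime} is equivalent to $\Ra\,E^2\leq\Ra^{1/5}$. Hence the minimum in Proposition \ref{pr:general} is equal to $\Ra\,E^2$ in case (i), and so is the minimum in Proposition \ref{pr:steady} in case (ii). Since $\Nu\geq c_0$ by Lemma \ref{lem:layer}, we obtain in both cases
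$$
\Nu\geq c\,\big(1+\Ra\,E^2\big).
$$
Symmetry was not used in case (i). The upper bound is the first estimate of Theorem \ref{Thm2}, and the proof of Theorem \ref{Thm1} is complete.
\hfill$\square$

\end{document}
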